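\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amssymb}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\tl}{Tl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{Sym}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

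\title[Global Solvability of the Complex Toda Hierarchy]{Almost Sure Global
Solvability of the Toda Hierarchy for General Complex-Valued Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gesztesy, Holden, and Teschl proved that the $r$th Toda equation is globally
solvable for almost all complex-valued algebro-geometric initial data on a
nonsingular curve. We extend this to singular curves, and then drop the
algebro-geometric assumption: global solvability holds almost surely in
infinite-dimensional classes of complex data that include the bounded ones.
For independent, identically distributed coefficients $(a(n),b(n))$ with an
absolutely continuous law and $\bbE\log^+(1/|a(0)|)<\infty$, we determine the
exact threshold. Let $X=\max(|a(0)|,|b(0)|)$. If $\bbE[X^{r+1}/\log(2+X)]$ is
finite, there is almost surely a unique global solution that is real analytic
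in time. If it is infinite, there is almost surely no analytic solution, even
locally.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper is concerned with global solutions of the initial value problem
\begin{equation}\label{1.1}
\tl_r(a,b)=0,\qquad (a,b)\big|_{t=0}=\big(a^{(0)},b^{(0)}\big)
\end{equation}
for the $r$th equation of the Toda hierarchy, $r\in\bbN_0$. The data are
complex sequences which need not be bounded or satisfy a stationary equation.
We call a datum \emph{global} if \eqref{1.1} has a solution with
\begin{equation}\label{1.2}
\begin{split}
&a\colon\bbZ\times\bbR\to\bbC\setminus\{0\},\quad
b\colon\bbZ\times\bbR\to\bbC,\\
&a(n,\cdot),\ b(n,\cdot)\text{ real analytic for each }n\in\bbZ.
\end{split}
\end{equation}
Such a solution is unique, because the equation determines its Taylor series.
Solutions obtained by Picard iteration in $\ell^\infty(\bbZ)$ are analytic in
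$t$, and so are algebro-geometric ones. We make no claims about nonanalytic
solutions.

The self-adjoint case is well understood. Bounded real data are global
\cite[Sect.\ 12.2]{Te00}. For $r=0$, Aggarwal \cite{Ag25} allowed growth
$O(|n|^\gamma)$, $\gamma<1$. Kotani, Xu, and Zhang \cite{KXZ26} constructed the
$r$th flow whenever the half-line spectral measures integrate
$\exp(c|\lambda|^{r+1})$ for all $c>0$. This covers growth $o(|n|^{1/(r+1)})$
and ergodic data with a finite moment of order $r+1$. For $r=0$, Zhang
\cite{Zh26} showed that the spectral condition is also necessary.

These results rest on positivity, and complex data can blow up in finite time
even when they have period two (Example \ref{e4.3}). One can therefore only ask
that almost all data be global. Gesztesy, Holden, and Teschl \cite[Lemma 6.5,
Theorem 6.6]{GHT08} proved this within the $p$-dimensional family of stationary
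solutions attached to a nonsingular hyperelliptic curve of genus $p$; see
\cite{GHMT10} for the Ablowitz--Ladik hierarchy. Their proof uses the linear
motion on the Jacobi variety. We know of no result of this kind for complex
Toda data outside the algebro-geometric class. We prove the following.

$(i)$ The theorem of \cite{GHT08} holds on every curve $y^2=R(z)$ that carries
data at all, whatever its singularities (Theorem \ref{t4.5}). In a connected
holomorphic family of bounded data, algebro-geometric or not, one global member
forces almost all members to be global (Theorem \ref{t4.2}).

$(ii)$ Every complex datum of growth $o(|n|^{1/(r+1)})$ becomes almost surely
global after an arbitrarily small random perturbation of $b^{(0)}$. For bounded
$a^{(0)}$, growth $o((|n|\log|n|)^{1/(r+1)})$ is allowed (Theorem \ref{t5.2}).

$(iii)$ Let the pairs $(a^{(0)}(n),b^{(0)}(n))$ be independent and identically
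distributed, with a law satisfying Hypothesis \ref{h5.4}. For instance, let
$a^{(0)}=1$ and let $b^{(0)}(0)$ have any density on $\bbC$. Then the datum is
almost surely global if
\begin{equation}\label{1.3}
\bbE\bigg[\frac{X^{r+1}}{\log(2+X)}\bigg]<\infty,\qquad
X=\max\big(|a^{(0)}(0)|,|b^{(0)}(0)|\big),
\end{equation}
and otherwise there is almost surely no solution analytic at $t=0$
(Theorem \ref{t5.5}).

Item $(iii)$ is our main result. Condition \eqref{1.3} is weaker than the
moment condition used in \cite{KXZ26} for real ergodic data.

We replace the theta function by entire functions $\tau_n(t)$, which are
Fredholm determinants built from the possibly divergent Weyl series of the
datum. This part adapts known ideas. The determinants are of Segal--Wilson type
\cite{SW85}, \cite{CGL19}, and related ones were used for real Toda data in
\cite{ZKX24}, \cite{KXZ26}. For continuous soliton equations, Domrin
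\cite{Do10}, \cite{Do21} characterized local holomorphic solvability by a Gevrey
condition on formal scattering data and obtained entire tau functions. Parts
$(i)$ and $(ii)$ of Theorem \ref{t3.4} are a lattice counterpart of his results.
The real zeros of $\tau_n$ are then avoided by a dimension count, as in
\cite{GHT08}. Two further steps are needed. In the absence of a Jacobi variety,
one must show that no zero of $\tau_n$ stays fixed when the coefficient at the
site $n$ varies (Lemma \ref{l5.1}). In the absence of positivity, one must show
that a large coefficient cannot be hidden by cancellations in the Weyl series
(Lemma \ref{l5.3}).

Section \ref{s2} recalls the hierarchy and introduces the type of a datum.
Section \ref{s3} constructs the tau functions and characterizes global data.
Section \ref{s4} treats holomorphic families and singular curves, and Section
\ref{s5} contains the results on random data. Appendix \ref{sA} supplies a
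majorant estimate, and Appendix \ref{sB} a lemma on records.

\section{The Toda Hierarchy and Formal Weyl Series}\label{s2}

From now on, quantities without a time argument refer to $t=0$. A \emph{datum}
is a pair $(a,b)$ subject to the following standing assumption.

\begin{hypothesis}\label{h2.1}
Let $a,b\in\bbC^{\bbZ}$, where $a$ has no zeros.
\end{hypothesis}

Fix $r\in\bbN_0$ and summation constants $c_0=1$, $c_1,\dots,c_r\in\bbC$, and put
\[
d=r+1,\qquad Q(z)=2\sum_{s=0}^r c_{r-s}z^{s+1},\qquad
X(n)=\max(|a(n)|,|b(n)|).
\]
Let $L=aS^++a^-S^-+b$, where $(S^\pm f)(n)=f^\pm(n)=f(n\pm1)$. In terms of the
matrix entries of $Q(L)$, the equation $\tl_r(a,b)=0$ reads (cf.\
\cite[Sect.\ 12.2]{Te00})
\begin{equation}\label{2.1}
\begin{split}
2a_t(n)&=a(n)\big(Q(L)(n+1,n+1)-Q(L)(n,n)\big),\\
b_t(n)&=a(n)Q(L)(n+1,n)-a(n-1)Q(L)(n,n-1).
\end{split}
\end{equation}
Set $\al=a^2$. A diagonal similarity turns $L$ into $J=S^++b+\al^-S^-$, and
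\eqref{2.1} becomes
\begin{equation}\label{2.2}
J_t=[J,B],\qquad B=\text{strictly lower triangular part of }Q(J).
\end{equation}
Each entry on the right is a polynomial in finitely many values of $\al,b$.
Hence every datum has a unique \emph{formal solution}
$\al(n,t),b(n,t)\in\bbC[[t]]$. The datum is global if and only if all these
series converge and continue analytically along $\bbR$. Indeed, $Q(L)$ and
$Q(J)$ have the same diagonal, so the first line of \eqref{2.1} then gives
$a(n,t)$ as $a(n)$ times an exponential.

Let $\bbC((z^{-1}))$ be the field of formal Laurent series at infinity. For
formal series, $O(z^k)$ means that no power above $z^k$ occurs. We write $[f]_+$
and $[f]_-$ for the parts of $f$ with nonnegative and negative powers. The
\emph{Weyl series} $m_\pm(n)=O(z^{-1})$ are defined by
\begin{equation}\label{2.3}
\begin{split}
m_+(n)^{-1}&=z-b(n)-\al(n)m_+(n+1),\\
m_-(n)^{-1}&=z-b(n)-\al(n-1)m_-(n-1).
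\end{split}
\end{equation}
The coefficient of $z^{-k-1}$ in $m_\pm(n)$ is a sum over the paths of length
$k$ from $n$ to $n$, with steps $0,\pm1$, that stay in $n\pm\bbN_0$. The weight
of a path is the product of the entries of $L$ along it (see \cite{Fl80}). Put
\begin{equation}\label{2.4}
u_n=\al(n)m_+(n+1),\qquad v_n=m_-(n)^{-1},\qquad g_n=(v_n-u_n)^{-1}.
\end{equation}
Comparing coefficients shows that $u_n$ and $v_n$ are the only solutions of
\begin{equation}\label{2.5}
u_n=\frac{\al(n)}{z-b(n+1)-u_{n+1}},\qquad
v_n=z-b(n)-\frac{\al(n-1)}{v_{n-1}}
\end{equation}
with $u_n=O(z^{-1})$ and $v_n=z+O(1)$. The same holds over $\bbC[[t]]$, and we
write $u_n(t)$, $v_n(t)$ for the series belonging to the formal solution.

Let $w_k=(k!)^{1/d}$, so that
\begin{equation}\label{2.6}
w_jw_k\le w_{j+k}\le 2^{j+k}w_jw_k.
\end{equation}
The \emph{type} of $f=\sum_k f_kz^{-k}\in\bbC((z^{-1}))$ is
$\sigma(f)=\limsup_{k\to\infty}(|f_k|/w_k)^{1/k}$. For $\eps>0$, let $\calG_\eps$
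consist of the series $f=O(1)$ with
\[
\|f\|_\eps=\sum_{k\ge0}\frac{|f_k|}{\eps^kw_k}<\infty .
\]

\begin{lemma}\label{l2.2}
$\calG_\eps$ is a Banach algebra in which the spectrum of $f$ is $\{f_0\}$. For
each $s\ge0$, the series of type at most $s$ form a field. The types
$\sigma_\pm=\sigma(m_\pm(n))$ do not depend on $n$.
\end{lemma}

\begin{proof}
The norm is submultiplicative by \eqref{2.6}. Polynomials in $z^{-1}$ are dense
and $\|z^{-k}\|_\eps^{1/k}\to0$, so $f\mapsto f_0$ is the only character. This
identifies the spectrum. Multiplication by $z^{\pm1}$ preserves the type, and a
series $f=O(1)$ has type at most $s$ if and only if it lies in $\calG_\eps$ for
all $\eps>s$. The second claim follows. The third follows from \eqref{2.3},
since $\al$ has no zeros.
\end{proof}

We call $\sigma=\max(\sigma_+,\sigma_-)\in[0,\infty]$ the \emph{type of the
datum}. All $u_n$ and $g_n$ lie in $\calG_\eps$ for $\eps>\sigma$.

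\begin{lemma}\label{l2.3}
Each of the following conditions implies $\sigma=0$. \\
$(i)$ $X(n)^d=o(|n|)$ as $|n|\to\infty$. \\
$(ii)$ $X(n)^d=o(|n|\log|n|)$ as $|n|\to\infty$, and there is $\gamma<1/d$ such
that $\prod_{j=1}^n|a(\pm j)|\le n^{\gamma n}$ for large $n$.
\end{lemma}

\begin{proof}
We treat $m_+(1)$; the argument for $m_-(0)$ is the same. There are at most $3^k$
paths of length $k$. It thus suffices to bound their weights by
$C_\eps\eps^kw_k$ for every $\eps>0$. In case $(i)$ this follows from the bound
$\max_{1\le j\le k+1}X(j)^k$.

In case $(ii)$ put $\delta=2\eps^d(1-\gamma d)$ and
$x_n=(\delta n\log n)^{1/d}$. For $n\ge n_0$ we have $x_n^d\ge n$ and
$X(j)\le x_n$ for $1\le j\le n+1$. A path with rightmost point $n+1$ crosses
each of the edges $(j,j+1)$, $1\le j\le n$, at least twice. Moreover
$x^k\le\eps^kw_k\exp(x^d/(d\eps^d))$, because $s^k\le k!\,e^s$. For $n\ge n_0$
the modulus of the weight is therefore at most
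\[
n^{2\gamma n}x_n^{k-2n}\le
n^{2\gamma n-2n/d+\delta n/(d\eps^d)}\,\eps^kw_k=\eps^kw_k .
\]
Paths with $n<n_0$ have weights bounded by $C^k$.
\end{proof}

\section{Tau Functions and a Criterion for Global Solvability}\label{s3}

We first derive a linear equation for the formal solution, working in the ring
$\bbC((z^{-1}))[[t]]$, where no question of convergence arises. We then solve
this equation in $\ell^2(\bbN_0)$.

Fix $n\in\bbZ$. Define $\psi_\pm(m)$, $m\in\bbZ$, by
\[
\psi_\pm(n)=1,\qquad \psi_+(m+1)=u_m\psi_+(m),\qquad \psi_-(m+1)=v_m\psi_-(m).
\]
By \eqref{2.5}, $J\psi_\pm=z\psi_\pm$. Let $\vartheta,\varphi$ be the solutions
of $J\psi=z\psi$ with values $(1,0)$ and $(0,1)$ at $(n,n+1)$; they are
polynomials in $z$. Extend all four sequences to formal power series in $t$ by
$\psi_t=-B(t)\psi$. Then $\vartheta(m,t),\varphi(m,t)\in\bbC[z][[t]]$, and by
linearity
\begin{equation}\label{3.1}
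\psi_+(m,t)=\vartheta(m,t)+u_n\varphi(m,t),\qquad
\psi_-(m,t)=\vartheta(m,t)+v_n\varphi(m,t).
\end{equation}

\begin{lemma}\label{l3.1}
For all $m\in\bbZ$,
\begin{align}
\psi_-(m,t)&=z^{m-n}(1+O(z^{-1})),&
e^{tQ(z)}\psi_+(m,t)&=O(z^{n-m}),\label{3.2}\\
\psi_-(m+1,t)&=v_m(t)\psi_-(m,t),&
\psi_+(m+1,t)&=u_m(t)\psi_+(m,t).\label{3.3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{2.2}, $(J(t)-z)\psi_\pm$ solves $\psi_t=-B\psi$ with initial value
zero, so it vanishes. Consequently $e^{tQ(z)}\psi_+$ solves
$\psi_t=(Q(J)-B)\psi$. Now $B$ is strictly lower triangular, $Q(J)-B$ is upper
triangular, and both are banded. Hence \eqref{3.2} follows by induction on the
order in $t$. The leading coefficients in \eqref{3.2} are nonzero at $t=0$ and
so are units in $\bbC[[t]]$. The quotients $\psi_\pm(m+1,t)/\psi_\pm(m,t)$ thus
solve \eqref{2.5} with the required normalization, which gives \eqref{3.3}.
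\end{proof}

For polynomials $f$ and series $h=O(z^{-1})$, introduce the Hankel operators
\[
Uf=[e^{tQ}u_nf]_-,\qquad Vh=[e^{-tQ}g_nh]_+ .
\]
For $i\in\bbN_0$ put $\varphi_i=\varphi(n+1+i,t)$ and
\[
\chi_{n,i}(t)=g_n\psi_-(n+1+i,t)=z^i(1+O(z^{-1})),\qquad \chi_n=\chi_{n,0}.
\]

\begin{lemma}\label{l3.2}
One has
\begin{gather}
(I+VU)\varphi_i=[\chi_{n,i}]_+,\qquad
[\chi_{n,i}]_-=[e^{-tQ}g_nU\varphi_i]_-,\label{3.4}\\
v_n(t)=v_n\,\frac{\chi_n(t)\chi_{n-1}(0)}{\chi_n(0)\chi_{n-1}(t)}.\label{3.5}
\end{gather}
In particular, $b(n,t)$ and $\al(n-1,t)$ are polynomials in the coefficients of
$z^{-1}$ and $z^{-2}$ in $\chi_n(t)$ and $\chi_{n-1}(t)$.
\end{lemma}

\begin{proof}
By \eqref{3.2}, $e^{tQ}\psi_+(n+1+i,t)$ has only negative powers of $z$, so by
\eqref{3.1} it equals $U\varphi_i$. Since $g_n(\psi_--\psi_+)=\varphi$, we get
$\chi_{n,i}=\varphi_i+e^{-tQ}g_nU\varphi_i$, which is \eqref{3.4}. Next,
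$\chi_n(t)/\chi_n(0)=\psi_-(n+1,t)/\psi_-(n+1,0)$, and the right-hand side does
not depend on the site at which $\psi_-$ was normalized. So \eqref{3.3} gives
\eqref{3.5}. Finally, $v_n(t)=z-b(n,t)-\al(n-1,t)z^{-1}+O(z^{-2})$.
\end{proof}

We turn to the estimates. Choose $C_Q$ with $|Q(z)|\le C_Q(1+|z|^d)$. Given
$T>0$, set
\begin{equation}\label{3.6}
\rho=(edC_QT)^{1/d},\qquad \eps=(32\rho)^{-1}.
\end{equation}
Let $\calE$ be the Banach space of entire functions $h=\sum_l h_lz^l$ with
$\|h\|_\calE=\sup_l|h_l|w_l\rho^{-l}<\infty$. Cauchy's estimate on the circle
$|z|^d=l/(dC_QT)$, together with $l^l\ge l!$, gives
\begin{equation}\label{3.7}
\|h\|_\calE\le e^{C_QT}\sup_{z\in\bbC}|h(z)|e^{-C_QT(1+|z|^d)} .
\end{equation}
In particular, $\|e^{\pm tQ}\|_\calE\le e^{C_QT}$ for complex $|t|<T$. For
$f\in\calG_\eps$ and $h\in\calE$, the coefficient of $z^l$ in $fh$ is
$\sum_kf_kh_{l+k}$. Thus \eqref{2.6} and $\eps\rho\le1$ yield
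\begin{equation}\label{3.8}
\|[fh]_+\|_\calE\le\|f\|_\eps\|h\|_\calE .
\end{equation}
The identity $[f[\tilde fh]_+]_+=[f\tilde fh]_+$ holds for polynomials
$f,\tilde f$ in $z^{-1}$, and hence on all of $\calG_\eps$.

Suppose that $u_n,g_n\in\calG_\eps$. Write
\[
e^{tQ}u_n=\sum_{k\in\bbZ}U_k(t)z^{-k-1},\qquad
e^{-tQ}g_n=\sum_{k\in\bbZ}V_k(t)z^k .
\]
Give $\sum_jf_jz^j$ the coordinates $f_jw_j(2\rho)^{-j}$, and give
$\sum_ih_iz^{-i-1}$ the coordinates $h_i(2\rho)^i/w_i$. Then $U$ and $V$ have
the matrices
\[
\bU_{ij}=\frac{(2\rho)^{i+j}}{w_iw_j}U_{i+j},\qquad
\bV_{ij}=\frac{w_iw_j}{(2\rho)^{i+j}}V_{i+j+1},\qquad i,j\in\bbN_0 .
\]

\begin{lemma}\label{l3.3}
For $|t|<T$, with $C$ depending only on $Q$ and $T$,
\begin{equation}\label{3.9}
|\bU_{ij}|\le C\|u_n\|_\eps2^{-i-j},\qquad
|\bV_{ij}|\le\rho\,\|[g_ne^{-tQ}]_+\|_\calE\,2^{-i-j}.
\end{equation}
Hence $\bU,\bV$ are Hilbert--Schmidt operators on $\ell^2(\bbN_0)$, and
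\begin{equation}\label{3.10}
\tau_n(t)=\det\big(I+\bV(t)\bU(t)\big)
\end{equation}
is jointly holomorphic in $t$ and $u_n,g_n\in\calG_\eps$. It does not depend on
the choice of $T$, and $\tau_n(0)=1$.
\end{lemma}

\begin{proof}
Using \eqref{2.6} and $w_{k+1}\le2^kw_k$, we find for $k\ge0$
\[
|U_k|\le e^{C_QT}\|u_n\|_\eps\sum_{l\ge0}\frac{\rho^l}{w_l}\eps^{k+l+1}w_{k+l+1}
\le C\|u_n\|_\eps(4\eps)^kw_k .
\]
Hence $|\bU_{ij}|\le C\|u_n\|_\eps(16\eps\rho)^{i+j}$. The bound for $\bV$
follows from $w_iw_j\le w_{i+j+1}$. The entries are holomorphic in $t$ and
linear in $u_n$ and $g_n$, respectively. By \eqref{3.8} and \eqref{3.9},
$\bV\bU$ is therefore holomorphic in trace norm. The determinant is the limit of
those formed with the $N\times N$ sections of $\bV$ and $\bU$, and these do not
depend on $\rho$. Finally, $\bV(0)=0$ since $g_n=O(z^{-1})$.
\end{proof}

\begin{theorem}\label{t3.4}
Assume Hypothesis \ref{h2.1}. \\
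$(i)$ All the series $\al(n,t)$, $b(n,t)$ have positive radii of convergence if
and only if $\sigma<\infty$. \\
$(ii)$ If $\sigma=0$, then each $\tau_n$ is entire, and the formal solution
extends to a meromorphic solution of \eqref{2.2} on $\bbC$. The poles of
$b(n,\cdot)$ and $\al(n-1,\cdot)$ are among the zeros of $\tau_n\tau_{n-1}$. \\
$(iii)$ If $\sigma=0$, the datum is global if and only if no $\tau_n$ has a real
zero.
\end{theorem}

\begin{proof}
Let $\sigma<\infty$, and take $T$ such that $\eps>\sigma$ in \eqref{3.6}. Since
$[\chi_n]_+=1$, equation \eqref{3.4} says that the coordinate vector of
$\varphi_0$ solves $(I+\bV\bU)x=(1,0,0,\dots)$, as a formal power series with
coefficients in $\ell^2(\bbN_0)$. Because $\bV(0)=0$, there is only one such
series. So it is the Taylor series of
\[
x(t)=\big(I+\bV(t)\bU(t)\big)^{-1}(1,0,0,\dots).
\]
By analytic Fredholm theory, $x(t)$ is meromorphic in $|t|<T$, with poles only
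at zeros of $\tau_n$. By \eqref{3.4}, the coefficient of $z^{-j}$ in $\chi_n(t)$,
$j=1,2$, is the Taylor series of
\begin{equation}\label{3.11}
\sum_{i\ge0}V_{i+1-j}(t)\,w_i(2\rho)^{-i}\,\big(\bU(t)x(t)\big)_i .
\end{equation}
The factors $V_{i+1-j}w_i(2\rho)^{-i}$ are holomorphic and bounded by
$C(i+1)2^{-i}$. This follows from \eqref{3.8}, except for $V_{-1}$, whose
defining series is dominated by $C\sum_l(2\eps\rho)^l$. So \eqref{3.11} is
meromorphic, with poles only at zeros of $\tau_n$. Lemma \ref{l3.2} now proves
the sufficiency in $(i)$. It also proves $(ii)$, since every $T$ is allowed when
$\sigma=0$. The necessity in $(i)$ is Lemma \ref{lA.1}.

One direction of $(iii)$ follows from $(ii)$. For the other, put $K=VU$. Each
$t$-coefficient of $K$ is an operator of finite rank on $\bbC[z]$. The Taylor
series of $\tau_n'/\tau_n$ is therefore $\tr((I+K)^{-1}K_t)$, computed with
algebraic traces of finite rank operators. Differentiating $U$ and $V$ gives
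\[
K_t=KQ-QK-W,\qquad Wf=\big[Q\,[e^{-tQ}g_nUf]_-\big]_+,
\]
where $Q$ acts by multiplication. The first two terms cancel under the trace, so
\begin{equation}\label{3.12}
\tau_n'/\tau_n=-\tr\big(W(I+K)^{-1}\big).
\end{equation}
The range of $W$ consists of polynomials of degree less than $d$. These have the
monic basis $[\chi_{n,i}]_+$, $0\le i<d$, and by \eqref{3.4}
\[
W(I+K)^{-1}[\chi_{n,i}]_+=\big[Q\,[\chi_{n,i}]_-\big]_+ .
\]
Hence \eqref{3.12} is a polynomial in finitely many of the coefficients of
$\psi_-(m,t)=\sum_{k\ge0}\xi_k(m,t)z^{m-n-k}$. These satisfy
\[
\partial_t\xi_k(m,t)=-\sum_{s=1}^{\min(d,k)}B(t)(m,m-s)\,\xi_{k-s}(m-s,t).
\]
If the datum is global, induction on $k$ shows that all $\xi_k(m,\cdot)$
continue analytically along $\bbR$. So does $\tau_n'/\tau_n$, and thus $\tau_n$
has no real zero.
\end{proof}

For $r=0$, \eqref{3.12} gives $(\log\tau_n)''=4a(n,t)^2$. For real data,
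$\tau_n$ is then the function $F_n$ of \cite{Zh26}.

\begin{remark}\label{r3.5}
Let a sequence of data converge pointwise to $(a,b)$, dominated in modulus by
one datum as in Lemma \ref{l2.3}. By dominated convergence in the path sums, the
Weyl series converge in every $\calG_\eps$. By \eqref{3.5} and \eqref{3.11}, the
solutions then converge at each site, locally uniformly away from the zeros of
the neighboring tau functions. The approximating sequences $a$ may have zeros,
because at each order in $t$ these formulas are polynomial identities in the
data. In particular, under either growth condition our solution is the limit of
the meromorphic solutions of finite open Toda chains.
\end{remark}

\section{Holomorphic Families and Singular Curves}\label{s4}

A zero of $\tau_n$ imposes two real conditions, whereas real time supplies one
parameter. The next lemma is a general form of this count, which is used on the
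Jacobi variety in \cite[Lemma 6.5]{GHT08}.

\begin{lemma}\label{l4.1}
Let $\Lambda$ be a connected complex manifold of dimension $N\ge1$. Let $f$ be
holomorphic on $\bbC\times\Lambda$, with $f(t,\cdot)\not\equiv0$ for every real
$t$. Then the set of $\lambda$ for which $f(\cdot,\lambda)$ has a real zero has
Hausdorff dimension at most $2N-1$, and hence measure zero.
\end{lemma}

\begin{proof}
We work in one of countably many charts. Let $f(t,\lambda)=0$ with $t$ real.
Some $\lambda$-derivative of $f$ is nonzero at $(t,\lambda)$. Taking one of
lowest order, we see that $(t,\lambda)$ lies in one of the countably many sets
\[
\{(t,\lambda)\in\bbR\times\Lambda\mid\partial_\lambda^\gamma f=0,\
\partial_{\lambda_j}\partial_\lambda^\gamma f\ne0\}.
\]
Each of them is a smooth manifold of real dimension $2N-1$. Projection to
$\Lambda$ does not increase the dimension.
\end{proof}

A family of data indexed by $\Lambda$ is \emph{holomorphic of type zero} if all
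$\al(n)$, $b(n)$ are holomorphic on $\Lambda$ and all $\|m_\pm(n)\|_\eps$,
$\eps>0$, are locally bounded. The second condition holds, for example, if
$\sup_nX(n)$ is locally bounded.

\begin{theorem}\label{t4.2}
Consider a holomorphic family of type zero over a connected complex manifold of
dimension $N\ge1$. If one member is global, then all members outside a set of
Hausdorff dimension at most $2N-1$ are global.
\end{theorem}

\begin{proof}
The bounds with $\eps/2$ show that the Weyl series converge locally uniformly in
$\calG_\eps$. So $u_n$ and $g_n$ are holomorphic with values in $\calG_\eps$, and
$\tau_n$ is holomorphic on $\bbC\times\Lambda$. By Theorem \ref{t3.4}\,$(iii)$
it has no real zero at the global member. Apply Lemma \ref{l4.1} to each
$\tau_n$, and use Theorem \ref{t3.4}\,$(iii)$ again.
\end{proof}

\begin{example}\label{e4.3}
Let $r=0$. The sequences
\[
\al(n,t)=-\exp\big((-1)^nx(t)\big),\qquad b(n,t)=-(-1)^nx'(t)/4
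\]
solve the Toda equation if $x''=16\sinh x$. For $x(0)=1$ and $x'(0)=0$ we have
$(x')^2=32(\cosh x-\cosh1)$, so $x(t)\to\infty$ at a finite time $t_*$. The
scaled datum $\lambda(a,b)$, $\lambda\in\bbC\setminus\{0\}$, has the solution
$\lambda(a,b)(\cdot,\lambda t)$. It is global for all but countably many values
of $\arg\lambda$, but not for real $\lambda$. Thus the dimension bound in
Theorem \ref{t4.2} is attained.
\end{example}

We now consider algebro-geometric data. Let $p\in\bbN$, and let $R$ be any monic
polynomial of degree $2p+2$. A datum solves the $p$th stationary Toda equation
with curve $\calK_R\colon y^2=R(z)$ if there are polynomials $F(n)=z^p+\cdots$
and $G(n)=-z^{p+1}+\cdots$ such that
\begin{equation}\label{4.1}
G^2-4\al FF^+=R,\qquad G^++G+2(z-b^+)F^+=0
\end{equation}
(cf.\ \cite[Sect.\ 2 and step (XII) in Sect.\ 4]{GHT08}). We parametrize these
data by triples of polynomials, following Mumford \cite{Mu84}; see \cite{Be90},
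\cite{IVY10} for the geometry of such varieties over singular curves. Let
\[
\calM=\{(F,G,H)\mid F=z^p+\cdots,\ G=-z^{p+1}+\cdots,\ \deg H\le p,\
G^2-4FH=R\}.
\]
Let $y=z^{p+1}+\cdots$ be the expansion of $R^{1/2}$ at infinity. For
$x\in\calM$ put
\begin{equation}\label{4.2}
v=\frac{y-G}{2F}=z-b_x-\frac{\al_x^-}{z}+\cdots,\qquad
u=-\frac{y+G}{2F}=\frac{H}{Fv}=\frac{\al_x}{z}+\cdots .
\end{equation}
These series converge near infinity, and $\al_x,\al_x^-,b_x$ are polynomial
functions on $\calM$. Conversely, series $u=O(z^{-1})$ and $v=z+O(1)$ come from a
point of $\calM$ precisely when
\begin{equation}\label{4.3}
F=\frac{y}{v-u},\qquad G=-(u+v)F,\qquad H=uvF
\end{equation}
are polynomials.

If $\al_x\ne0$, apply $\zeta\mapsto z-b^+-\al_x/\zeta$ to $u$ and $v$, choosing
the number $b^+$ so that the image of $u$ is $O(z^{-1})$. By \eqref{4.3} this
gives the point $Sx\in\calM$ with
\begin{gather*}
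F^+=H/\al_x,\qquad G^+=-G-2(z-b^+)F^+,\\
H^+=(z-b^+)^2F^++(z-b^+)G+\al_xF .
\end{gather*}
The map $S$ is an isomorphism from $\{\al_x\ne0\}$ onto $\{\al_x^-\ne0\}$. Its
inverse is induced by $\zeta\mapsto\al_x^-/(z-b_x-\zeta)$ and sends $x$ to
\[
\big(((z-b_x)^2F+(z-b_x)G+H)/\al_x^-,\ -G-2(z-b_x)F,\ \al_x^-F\big).
\]

Let $\calM_n$ be the domain of $S^n$, and put
$\calM_\infty=\bigcap_{n\in\bbZ}\calM_n$. A point $x\in\calM_\infty$ defines a
solution $\al(n)=\al_{S^nx}$, $b(n)=b_{S^nx}$ of \eqref{4.1}. By \eqref{2.5}, its
series $u_n,v_n$ are those of $S^nx$, so it has type zero.

Every solution of \eqref{4.1} arises in this way. Indeed, let
$x_n=(F(n),G(n),\al(n)F(n+1))$. The points $Sx_n$ and $x_{n+1}$ have the same
first component, and their second components differ by $2(b^+-b(n+1))F(n+1)$.
This difference vanishes, because \eqref{4.2} gives
\begin{equation}\label{4.4}
G=-y+O(z^{p-1})\quad\text{on }\calM .
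\end{equation}

If $R$ is the square of a polynomial, then $u$ is rational and its continued
fraction terminates. Such a curve carries no data, and we exclude it.

Let $\calM_*\subset\calM$ be the set where $F$ has simple zeros
$\mu_1,\dots,\mu_p$, none of which is a zero of $R$. By \eqref{4.4}, a point of
$\calM$ amounts to a choice of $F$ and of a residue class $G$ modulo $F$ with
$G^2\equiv R$. So the Dirichlet divisor $\{(\mu_j,-G(\mu_j))\}_{j=1}^p$
identifies $\calM_*$ with a smooth Zariski open subset of $\sym^p(\calK_R)$.
Since $\calK_R$ is irreducible, this subset is connected and has full measure.

\begin{lemma}\label{l4.4}
If $R$ is not a square, then $\calM$ is irreducible of dimension $p$, and each
$\calM_n$ is a nonempty Zariski open subset.
\end{lemma}

\begin{proof}
We count parameters, for a fixed pattern of multiplicities of the zeros of $F$.
Let $\mu$ be a zero of multiplicity $k$. If $R(\mu)\ne0$, then $\mu$ determines
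$G$ modulo $(z-\mu)^k$ up to sign, which gives one parameter. If $R(\mu)=0$,
then $\mu$ lies in a finite set and $G(\mu)=0$, which leaves at most $k-1$
parameters. Hence $\dim(\calM\setminus\calM_*)\le p-1$. On the other hand,
$\calM$ is defined by $2p+2$ equations in $3p+2$ unknowns, so all its components
have dimension at least $p$. Thus $\calM$ is the closure of $\calM_*$.

By \eqref{4.2}, $-2\al_x$ is the coefficient of $z^{p-1}$ in $y+G$. Changing the
sign of $G(\mu_1)$ adds to $G$ a nonzero multiple of $\prod_{j\ge2}(z-\mu_j)$.
So $\al_x\not\equiv0$, and $S$ is an isomorphism between nonempty open subsets
of an irreducible variety. The same is then true of its powers.
\end{proof}

\begin{theorem}\label{t4.5}
Let $p\in\bbN$, $r\in\bbN_0$, and let $R$ be a monic polynomial of degree $2p+2$
that is not a square. Then all $x\in\calM$ outside a set of Hausdorff dimension
at most $2p-1$ lie in $\calM_\infty$ and define global data. In particular,
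almost every initial divisor in $\sym^p(\calK_R)$ gives a global solution of
\eqref{1.1}.
\end{theorem}

\begin{proof}
We first find one global datum. By Lemma \ref{l4.4} we can pick a point of
$\calM_\infty$. Define $F(t),G(t),H(t)$ by \eqref{4.3} from the series
$u_0(t),v_0(t)$ of its formal solution. With $n=0$ in \eqref{3.1}, put
\[
Y(t)=\begin{pmatrix}G(t)&2F(t)\\-2H(t)&-G(t)\end{pmatrix},\qquad
\calT(t)=\begin{pmatrix}\vartheta(0,t)&\varphi(0,t)\\
\vartheta(1,t)&\varphi(1,t)\end{pmatrix}.
\]
The matrix $Y(t)$ has the eigenvectors $(1,u_0(t))^\top$ and $(1,v_0(t))^\top$,
with eigenvalues $-y$ and $y$. So \eqref{3.1} and \eqref{3.3} give
$Y(t)=\calT(t)Y(0)\calT(t)^{-1}$. Since $\calT(0)=I$, the entries of $Y(t)$ lie
in $\bbC[z][[t]]$. The coefficients of negative powers of $z$ in $F,G,H$ are
polynomials in finitely many $\al(n,t)$, $b(n,t)$. They therefore vanish along
the whole meromorphic solution of Theorem \ref{t3.4}.

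This solution has countably many poles, so some line $s+\bbR$ contains none.
Moreover $\al(n,s)\ne0$, since $\al(n,\cdot)\not\equiv0$ solves a linear
homogeneous first-order equation whose coefficient is holomorphic near $s$. The
datum at time $s$ thus comes from a point $x_*\in\calM_\infty$, and it is global.

For $x\in\calM_n$, define $\tau_n(t,x)$ by \eqref{3.10}, using the series $u$ and
$(v-u)^{-1}=F/y$ of $S^nx$. These converge near infinity, locally uniformly in
$x$. So $\tau_n$ is continuous on $\bbC\times\calM_n$ and holomorphic on
$\bbC\times\Lambda_n$, where $\Lambda_n=\calM_n\cap\calM_*$ is connected and dense
in $\calM$. By Theorem \ref{t3.4}\,$(iii)$, $\tau_n(t,x_*)\ne0$ for real $t$.
Hence Lemma \ref{l4.1} applies on $\Lambda_n$. The sets
$\calM\setminus\Lambda_n$ have real dimension at most $2p-2$. Taking the union
over $n$ and applying Theorem \ref{t3.4}\,$(iii)$ completes the proof.
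\end{proof}

When $R$ has simple zeros, this is the existence theorem of \cite{GHT08}, whose
proof also yields the dimension bound in that case.

\section{The Initial Value Problem for Random Complex-Valued Data}\label{s5}

For random data no global member is available in advance. Instead we verify the
hypothesis of Lemma \ref{l4.1} one site at a time.

\begin{lemma}\label{l5.1}
Let $\sigma=0$ and $n\in\bbZ$. Let $\lambda$ denote either $a(n)$ or $b(n)$, and
keep all other coefficients fixed. Then $\tau_n$ is entire in $(t,\lambda)$, and
$\tau_n(t,\cdot)\not\equiv0$ for every real $t$.
\end{lemma}

\begin{proof}
We have $u_n=\al(n)m_+(n+1)$ and
\[
g_n=(z-b(n)-s)^{-1},\qquad s=\al(n-1)m_-(n-1)+u_n .
\]
The series $m_+(n+1)$ and $m_-(n-1)$ do not involve $\lambda$. So $\tau_n$ is
entire by Lemmas \ref{l2.2} and \ref{l3.3}. At $a(n)=0$ we have $\bU=0$ and
$\tau_n=1$, which settles the first case.

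Now let $\lambda=b(n)$. We may assume $0<|t|<T$. Put $E=e^{-tQ}$. By Lemma
\ref{l2.2}, $s$ has spectral radius zero. Hence $\sum_j\|s^j\|_\eps<\infty$, and
$g_n=\sum_{j\ge0}s^j(z-\lambda)^{-j-1}$ converges in $\calG_\eps$. By \eqref{3.8},
\begin{equation}\label{5.1}
\|[g_nE]_+\|_\calE\le\sum_{j\ge0}\|s^j\|_\eps\|E_j\|_\calE,\qquad
E_j=[(z-\lambda)^{-j-1}E]_+ .
\end{equation}
Since $[(z-\lambda)^{-1}h]_+=(h(z)-h(\lambda))/(z-\lambda)$ for $h\in\calE$,
\[
E_j(z)=(z-\lambda)^{-j-1}\bigg(E(z)-\sum_{i=0}^j
\frac{E^{(i)}(\lambda)}{i!}(z-\lambda)^i\bigg).
\]
Let $\lambda\to\infty$ along a ray on which $t\lambda^d>0$. Then
$\delta=\max_{|z-\lambda|\le2}|E(z)|\to0$, and
$|E^{(i)}(\lambda)|/i!\le2^{-i}\delta$. For all $j$ we obtain
\[
|E_j(z)|\le\frac{|E(z)|}{|z-\lambda|}+2\delta\quad\text{if }|z-\lambda|\ge1,
\]
and $|E_j(z)|\le3\delta$ for $|z-\lambda|\le1$ by the maximum principle. The
function $|E(z)|e^{-C_QT(1+|z|^d)}$ is bounded and vanishes at infinity. So
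\eqref{3.7} gives $\sup_j\|E_j\|_\calE\to0$. Since $s$ and $\bU$ do not depend on
$\lambda$, \eqref{5.1} and \eqref{3.9} show that $\bV\bU\to0$ in trace norm.
Thus $\tau_n(t,\lambda)\to1$.
\end{proof}

\begin{theorem}\label{t5.2}
Let $(a,b)$ be a random datum that has type zero almost surely. Suppose that for
each $n$, one of $a(n)$, $b(n)$ has almost surely an absolutely continuous
conditional law on $\bbC$, given all the other coefficients. Then $(a,b)$ is
almost surely global.

In particular, let a fixed datum $(a,b)$ satisfy one of the conditions of Lemma
\ref{l2.3}. Let $\eta$ be any bounded positive sequence, and let the $\omega(n)$
be independent and uniformly distributed in the unit disk. Then
$(a,b+\eta\omega)$ is almost surely global.
\end{theorem}

\begin{proof}
Fix $n$. The event that $\tau_n$ has a real zero is measurable, since
$\tau_n(t)$ is measurable in the datum and continuous in $t$. Condition on all
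coefficients except the distinguished one at $n$. By Lemmas \ref{l5.1} and
\ref{l4.1}, the event occurs only for a Lebesgue null set of values of that
coefficient. So it has probability zero. Now take the union over $n$ and apply
Theorem \ref{t3.4}\,$(iii)$. For the last claim, observe that bounded
perturbations of $b$ preserve the conditions of Lemma \ref{l2.3}.
\end{proof}

The next lemma is deterministic. It shows that an isolated coefficient far above
the level
\[
\Theta_n=(n\log(n+1))^{1/d}
\]
is visible in $m_+(1)$, whatever the phases of the coefficients are.

\begin{lemma}\label{l5.3}
Let $\eps,N,C_0>0$. Suppose that along some sequence of sites $n\to\infty$,
\begin{gather}
X(n)\big/\max\big(\Theta_n,X(1),\dots,X(n-1)\big)\to\infty,\label{5.2}\\
\|m_+(n+1)\|_\eps\le N,\qquad|\al(1)\cdots\al(n-1)|\ge n^{-C_0n}.\label{5.3}
\end{gather}
Then $\|m_+(1)\|_\eps=\infty$.
\end{lemma}

\begin{proof}
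Suppose not, and enlarge $N$ so that $\|m_+(1)\|_\eps\le N$. All limits below are
taken along the given sequence. Abbreviate
\[
x=X(n),\quad m=m_+(1),\quad\tilde m=m_+(n+1),\quad h=\al(1)\cdots\al(n-1).
\]

\emph{Step 1: an exact identity.} Let $P_j$ and $\tilde P_j$ be the
characteristic polynomials of the restrictions of $L$ to $[1,j]$ and $[2,j]$,
with $P_0=\tilde P_1=1$ and $\tilde P_0=0$. Define $\psi(1)=m$ and
$\psi(j+1)=u_j\psi(j)$. By \eqref{2.3}, $\psi(2)=P_1m-1$. For $j\ge2$, the
sequences $\psi(j)$, $P_{j-1}$, and $\tilde P_{j-1}$ all satisfy the recursion
$(J\psi)(j)=z\psi(j)$. Hence $\psi(j)=P_{j-1}m-\tilde P_{j-1}$. The Wronskian
$P_j\psi(j)-P_{j-1}\psi(j+1)$ equals $1$ at $j=1$ and gains the factor $\al(j)$
in passing from $j$ to $j+1$. Therefore
\begin{equation}\label{5.4}
\big(P_n-\al(n)\tilde mP_{n-1}\big)\big(P_{n-1}m-\tilde P_{n-1}\big)=h .
\end{equation}

\emph{Step 2: truncation.} Let $k=\lfloor(x/(16\eps))^d\rfloor$. By \eqref{5.2},
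$k\ge2n$ eventually. Let $m_k,\tilde m_k$ be the partial sums of $m,\tilde m$ up
to the power $z^{-k}$. For $|z|\ge x/16$ and $l\le k$ we have
$\eps l^{1/d}\le|z|$. Hence
\begin{equation}\label{5.5}
|m_k(z)|,\,|\tilde m_k(z)|\le N,\qquad
|\tilde m_k(z)-z^{-1}|\le2\eps^2N|z|^{-2}
\end{equation}
for such $z$. Consider the Laurent polynomials
\[
D=P_n-\al(n)\tilde m_kP_{n-1},\qquad
\Delta=D\,(P_{n-1}m_k-\tilde P_{n-1})-h .
\]
By \eqref{5.4}, $\Delta$ contains no power of $z$ above $z^{2n-k}$. The
restrictions of $L$ to subintervals of $[1,n]$ have norm at most $3x$. Together
with \eqref{5.5} this gives $|\Delta|\le C(4x)^{2n}$ on $|z|=x/16$. The maximum
principle for $z^{k-2n}\Delta$ yields
\begin{equation}\label{5.6}
|\Delta(z)|\le C\,4^{-k}(16x)^{2n},\qquad|z|\ge x/4 .
\end{equation}

\emph{Step 3: a large zero of $D$.} Pass to a subsequence along which
$b(n)/x\to b_*$ and $\al(n)/x^2\to\al_*$. Then $\max(|b_*|,|\al_*|)=1$. We have
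\[
\frac{D}{P_{n-1}}=z-b(n)-\al(n-1)\frac{P_{n-2}}{P_{n-1}}-\al(n)\tilde m_k .
\]
Here $P_{n-2}/P_{n-1}$ is a diagonal entry of the resolvent of the restriction of
$L$ to $[1,n-1]$. By \eqref{5.2}, this restriction has norm $o(x)$, and
$\al(n-1)=o(x^2)$. Using \eqref{5.5} we conclude that
\[
\frac{D(x\zeta)}{xP_{n-1}(x\zeta)}\to\zeta-b_*-\frac{\al_*}{\zeta}
\quad\text{uniformly for }|\zeta|\ge1/4 .
\]
The limit has a zero of modulus at least $\max(|b_*|/2,|\al_*|^{1/2})\ge1/2$. By
Hurwitz's theorem, $D$ eventually has a zero in $|z|\ge x/4$.

At this zero $\Delta=-h$. So \eqref{5.3} and \eqref{5.6} give
\[
k\log4\le C_0n\log n+2n\log(16x)+\log C .
\]
Since $x^d/(n\log n)\to\infty$, the right-hand side is $o(x^d)$. This contradicts
the choice of $k$.
\end{proof}

Our main theorem concerns the following class of data.

\begin{hypothesis}\label{h5.4}
The pairs $(a(n),b(n))\in\bbC^2$, $n\in\bbZ$, are independent and identically
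distributed, and $\bbE\log^+(1/|a(0)|)<\infty$. Either the conditional law of
$b(0)$ given $a(0)$, or that of $a(0)$ given $b(0)$, is almost surely absolutely
continuous on $\bbC$.
\end{hypothesis}

\begin{theorem}\label{t5.5}
Assume Hypothesis \ref{h5.4}, let $r\in\bbN_0$, and put
$X=\max(|a(0)|,|b(0)|)$. \\
$(i)$ If $\bbE[X^{r+1}/\log(2+X)]<\infty$, then almost surely the problem
\eqref{1.1} with these data has a unique solution satisfying \eqref{1.2}. \\
$(ii)$ If $\bbE[X^{r+1}/\log(2+X)]=\infty$, then almost surely it has no solution
for which all $a(n,\cdot)$, $b(n,\cdot)$ are analytic at $t=0$, even on
neighborhoods depending on $n$.
\end{theorem}

\begin{proof}
The number of $n$ with $\Theta_n<x$ is comparable to $x^d/\log x$ as
$x\to\infty$. Hence, for each $K>0$,
\begin{equation}\label{5.7}
\bbE\big[X^d/\log(2+X)\big]<\infty\iff
\sum_{n\ge1}\bbP(X>K\Theta_n)<\infty .
\end{equation}

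$(i)$ By \eqref{5.7} and the Borel--Cantelli lemma, $X(n)=o(\Theta_{|n|})$ almost
surely. Also $\bbE\log^+|a(0)|<\infty$, so the strong law of large numbers gives
$\prod_{j=1}^n|a(\pm j)|\le e^{Cn}$ for large $n$. Thus $\sigma=0$ by Lemma
\ref{l2.3}\,$(ii)$, and Theorem \ref{t5.2} applies.

$(ii)$ By Theorem \ref{t3.4}\,$(i)$ it suffices to show that $\sigma_+=\infty$
almost surely. By Lemma \ref{l2.2} and Kolmogorov's zero--one law, $\sigma_+$ is
almost surely constant. Suppose it is finite. Choose $\eps>\sigma_+$, and then
$N$ with $\bbP(\|m_+(1)\|_\eps\le N)\ge1/2$.

Put $\nu_0=0$, and let $\nu_j$ be the first $n>\nu_{j-1}$ with
\[
X(n)>j\max\big(\Theta_n,X(1),\dots,X(n-1)\big).
\]
These are stopping times, and they are finite by Lemma \ref{lB.1}. So
$m_+(\nu_j+1)$ has the same law as $m_+(1)$. By Fatou's lemma, with probability
at least $1/2$ we have $\|m_+(\nu_j+1)\|_\eps\le N$ for infinitely many $j$. The
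lower bound in \eqref{5.3} holds almost surely for large $n$, by the strong law
and $\bbE\log^+(1/|a(0)|)<\infty$. Lemma \ref{l5.3} now gives
$\|m_+(1)\|_\eps=\infty$ with probability at least $1/2$. This contradicts
$\eps>\sigma_+$.
\end{proof}

Part $(ii)$ does not use absolute continuity. In part $(i)$, the condition on
$\log^+(1/|a(0)|)$ serves only to ensure that $a$ has no zeros. Independent
standard complex Gaussian coefficients satisfy the assumptions of $(i)$ for
every $r$.

\begin{remark}\label{r5.6}
These solutions cannot in general be obtained in $\ell^\infty(\bbZ)$, even from
bounded data. Let $r=0$, and let $(a(0),b(0))$ be uniformly distributed in
$\{|a|,|b|\le2\}$. Almost surely, some sequence of translates of the datum
converges pointwise to the datum of Example \ref{e4.3}. By Remark \ref{r3.5},
$\sup_n|a(n,t)|^2\ge e^{x(t)}$ for all but finitely many $t\in[0,t_*)$. The
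solution is therefore unbounded on $\bbZ\times[0,t_*]$, although at each site it
exists for all time.
\end{remark}

\appendix

\section{Gevrey Bounds for Analytic Solutions}\label{sA}

We prove the necessity in Theorem \ref{t3.4}\,$(i)$ by the classical majorant
method, with the weighted norms of Nagumo \cite{Na42}.

\begin{lemma}\label{lA.1}
If all the series $\al(n,t)$, $b(n,t)$ have positive radii of convergence, then
$\sigma<\infty$.
\end{lemma}

\begin{proof}
The substitution $a(n,t)\to a(-n-1,-t)$, $b(n,t)\to b(-n,-t)$ preserves
\eqref{2.1} and interchanges $\sigma_+$ and $\sigma_-$. So it suffices to treat
$u=u_0(t)=\sum_{k\ge1}f_k(t)z^{-k}$.

By the proof of Lemma \ref{l3.1}, $\psi=e^{tQ(z)}\psi_+$ satisfies
\[
\psi_t(m)=\sum_{s=0}^dQ(J)(m,m+s)\psi(m+s),\qquad Q(J)(m,m+d)=2 .
\]
The equation $J\psi=z\psi$ expresses $\psi(j)$, $j\ge1$, through $\psi(0)$ and
$\psi(1)$. The coefficient of $\psi(0)$ has degree at most $j-2$ in $z$, and
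that of $\psi(1)$ is monic of degree $j-1$. Hence $u=\psi(1)/\psi(0)$ obeys a
Riccati equation
\[
u_t=2z^du+\sum_{s=1}^dz^{d-s}\big(Y_{0,s}+Y_{1,s}u+Y_{2,s}u^2\big),
\]
where the $Y_{i,s}$ are polynomials in finitely many $\al(n,t)$, $b(n,t)$. With
$f_k=0$ for $k\le0$, this means
\begin{equation}\label{A.1}
2f_k=f_{k-d}'-\sum_{s=1}^d\bigg(Y_{0,s}\delta_{k,s}+Y_{1,s}f_{k-s}
+Y_{2,s}\sum_{i+j=k-s}f_if_j\bigg).
\end{equation}
Choose $\delta\in(0,1]$ such that the $Y_{i,s}$ are holomorphic near the disk
$|t|\le\delta$, and let $C$ bound them there. By \eqref{A.1}, all $f_k$ are
holomorphic near this disk. Put
\[
N_k(f)=\sup_{|t|<\delta}(\delta-|t|)^{k/d}|f(t)|,\qquad y_k=N_k(f_k)/w_k,
\]
and $y_k=0$ for $k\le0$. For $k>d$, Cauchy's estimate on the circle of radius
$(\delta-|t|)d/k$ about $t$ gives $N_k(f')\le e(k/d)N_{k-d}(f)$. Also
$w_k/w_{k-d}\ge k-d+1\ge k/d$. So \eqref{A.1} and \eqref{2.6} imply
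\[
2y_k\le ey_{k-d}+C\sum_{s=1}^d\bigg(\delta_{k,s}+y_{k-s}
+\sum_{i+j=k-s}y_iy_j\bigg).
\]
By induction, $\sum_ky_k\zeta^k$ is majorized by the power series $Z$ determined
by
\[
2Z=e\zeta^dZ+C(\zeta+\dots+\zeta^d)(1+Z+Z^2),\qquad Z(0)=0 .
\]
This series converges by the implicit function theorem. Hence
$|f_k(0)|\le\delta^{-k/d}y_kw_k\le C_1^kw_k$ for some $C_1$.
\end{proof}

\section{Records of Heavy-Tailed Sequences}\label{sB}

\begin{lemma}\label{lB.1}
Let $X,X_1,X_2,\dots$ be independent, identically distributed, and nonnegative,
with $\bbE[X^d/\log(2+X)]=\infty$. Then for every $K\ge1$, almost surely
\begin{equation}\label{B.1}
X_n>K\max(\Theta_n,X_1,\dots,X_{n-1})\quad\text{for infinitely many }n .
\end{equation}
\end{lemma}

\begin{proof}
Put $\pi(x)=\bbP(X>x)$, $q_n=\min\{x\ge0\mid\pi(x)\le1/n\}$, and
$y_n=\max(\Theta_n,q_n)$. We claim that
\begin{equation}\label{B.2}
\sum_n\pi(Ky_n)=\infty .
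\end{equation}
Suppose not. The terms are nonincreasing, so $n\pi(Ky_n)\to0$. Fix an integer
$\ell\ge(2K)^d$. For large $n$ we then have $q_{\ell n}\le Ky_n$ and
$\Theta_{\ell n}\ge2K\Theta_n$, so that
\[
y_{\ell n}/\Theta_{\ell n}\le\max\big(1,\,y_n/(2\Theta_n)\big).
\]
Hence $y_n=\Theta_n$ whenever $n$ is a large power of $\ell$. By monotonicity,
$y_n\le\Theta_{\ell n}\le C\Theta_n$ for all large $n$. Thus
$\sum_n\pi(CK\Theta_n)<\infty$, contrary to \eqref{5.7}. This proves \eqref{B.2}.

The event $A_n=\{X_1,\dots,X_{n-1}\le y_n\}$ has probability at least
$(1-1/n)^{n-1}\ge1/e$. So the averages
\[
\sum_{n\le N}\pi(Ky_n)\mathbf 1_{A_n}\Big/\sum_{n\le N}\pi(Ky_n)
\]
lie in $[0,1]$ and have expectation at least $1/e$. They cannot tend to zero
almost surely. By \eqref{B.2}, $\sum_n\pi(Ky_n)\mathbf 1_{A_n}=\infty$ with
positive probability. The $n$th term of this series is the conditional
probability of $A_n\cap\{X_n>Ky_n\}$ given $X_1,\dots,X_{n-1}$. L\'evy's
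conditional Borel--Cantelli lemma therefore shows that \eqref{B.1} has positive
probability. This event is invariant under finite permutations of the $X_n$, so
it has probability one by the Hewitt--Savage law. (Both results can be found in
\cite{Du19}.)
\end{proof}

\end{document}
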